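\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Uniform $\ell^1$-bases for Bergman spaces on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H20, 30F30, 46B07; Secondary 30F60}
\keywords{Bergman spaces, quadratic differentials, atomic decompositions, Banach--Mazur distance, Teichm\"uller spaces}

\begin{abstract}
We prove that the space of integrable holomorphic quadratic differentials on any Riemann surface of genus $g$ with $n$ punctures has Banach--Mazur distance at most $C(g+2)^{Cg/(g+n)}$ from the complex space $\ell^1_{3g-3+n}$. The distance is therefore bounded by an absolute constant in genus zero, and more generally for $n\geq g\log(g+2)$. In this range Teichm\"uller space can be placed holomorphically between two concentric polydiscs with a fixed ratio of radii, with any prescribed point at the center.
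\end{abstract}

\maketitle

\section{Introduction}

\noindent
An atomic decomposition exhibits a space of integrable holomorphic functions as a complemented subspace of $\ell^1$, see \cite{CR,FG}. The atoms are in general redundant, and it is a separate question whether the space has a basis equivalent to the unit vector basis of $\ell^1$. Three cases are classical. (i) Every infinite dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$ \cite{Pel}. (ii) The Bergman space $A^1$ of the disc is isomorphic to $\ell^1$ \cite{LP}. (iii) The Bergman space of a Riemann surface $X$ is the space $Q(X)$ of holomorphic quadratic differentials with
\[
\|\varphi\|=\int_X|\varphi|<\infty .
\]
Fletcher \cite{Fl} proved that it is isomorphic to $\ell^1$ whenever it is infinite dimensional, and deduced that all infinite dimensional Teichm\"uller spaces are locally bi-Lipschitz equivalent.

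These results rest on the isomorphism of $\ell^1$ with the sum of infinitely many copies of itself. They say nothing when $X$ has finite type, with genus $g$ and $n$ punctures, so that $N=\dim Q(X)=3g-3+n$. The problem is then quantitative: \emph{is the Banach--Mazur distance $d(Q(X),\ell^1_N)$ bounded independently of $X$?} This question goes back to the work of Fletcher and Markovic \cite{Fl,FM}. As $Q(X)$ is the range of a projection of norm at most $3$ on an $L^1$-space, it is also a special case of the finite dimensional $P_\lambda$-problem, for which we refer to \cite{Zip}. The corresponding question for homogeneous polynomials on the ball arose in the work of Ryll and Wojtaszczyk \cite{RW}, and Bourgain answered it for two variables \cite{Bou}. For the complex space $Q(X)$ we know of no earlier bound that is independent of $n$, even when $g=0$.

We solve the problem for all surfaces with $n\geq g\log(g+2)$, with no assumption on the moduli or on the position of the punctures. All Banach spaces and all isomorphisms in this paper are complex. The following is a special case of Theorem~\ref{th:main}.

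\begin{theorem}\label{th:intro}
There is an absolute constant $C$ such that every Riemann surface $X$ of genus $g$ with $n$ punctures and $N=3g-3+n\geq1$ satisfies
\[
d\big(Q(X),\ell^1_N\big)\leq C\,(g+2)^{Cg/(g+n)} .
\]
In particular, the distance is bounded by an absolute constant if $n\geq g\log(g+2)$, and it is $(g+2)^{o(1)}$ up to a constant factor if $g/n\to0$.
\end{theorem}

In genus zero this is a statement about rational functions.

\begin{corollary}
Let $z_1,\dots,z_k\in\C$ be distinct, $k\geq 3$. The space of functions $\sum_j c_j/(z-z_j)$ with $\sum c_j=\sum c_jz_j=0$ has a basis $f_1,\dots,f_{k-2}$ such that
\[
C^{-1}\sum_i|a_i|\leq\int_\C\Big|\sum_i a_if_i\Big|\,dA\leq\sum_i|a_i|
\qquad\text{for all } a\in\C^{k-2},
\]
where $C$ depends neither on $k$ nor on the points.
\end{corollary}

Because the isomorphisms are complex linear, they give holomorphic coordinates on the Teichm\"uller space $T_{g,n}$.

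\begin{theorem}\label{th:poly}
There is an absolute constant $R$ with the following property. If $n\geq g\log(g+2)$ and $N=3g-3+n\geq1$, then for every $X\in T_{g,n}$ there is a holomorphic embedding $\Psi:T_{g,n}\to\C^N$ with $\Psi(X)=0$ and
\[
\D^N\subseteq\Psi(T_{g,n})\subseteq R\,\D^N .
\]
\end{theorem}

We do not settle the problem when $n=o(g\log g)$, and in particular not for closed surfaces. For these we obtain a stable version: $Q(X)\oplus\ell^1_m$ is uniformly isomorphic to $\ell^1_{N+m}$ as soon as $m\geq g\log(g+2)$.

The proof simplifies $X$ by a sequence of surgeries. Each of them changes $Q(X)$ by a summand $\ell^1_m$, up to a bounded distortion. The bounds are independent of the surface because $Q(X)$ is built from the orbit of one function under a discrete series representation of $\mathrm{SU}(1,1)$, so that the basic estimates reduce to a single computation on the disc. The main difficulty is that the number of surgeries is unbounded, and their distortions must not be multiplied. We therefore carry them out simultaneously in a direct sum. The first few surgeries free enough coordinates to hold all the later spaces, and an atomic decomposition with $O(N)$ atoms places those spaces there.

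Section~2 contains the estimates on the disc, the geometry of collars and cusps, and the atomic decomposition. In Section~3 we prove an abstract lemma on chains of isomorphisms, treat genus zero by cutting along short geodesics, and then use the genus zero case to remove handles.

\section{Bergman spaces on Riemann surfaces}

\noindent
In this section we fix the notation and collect the analytic tools. The letters $c,C$ denote positive absolute constants that may change from line to line. Direct sums carry the $\ell^1$-norm, and $d(E,F)$ is the infimum of $\|T\|\|T^{-1}\|$ over all isomorphisms $T:E\to F$. Thus
\begin{equation}\label{eq:sum}
d\Big(\bigoplus_iE_i,\bigoplus_iF_i\Big)\leq\max_i d(E_i,F_i).
\end{equation}

A \emph{surface} is a finite disjoint union of hyperbolic Riemann surfaces of finite type. We write $\widehat X$ for the closed surface obtained by filling in the punctures, and $\rho=\rho_X$ for the density of the hyperbolic metric of curvature $-1$. The genus $g(X)$ and the number of punctures $n(X)$ are summed over the components. By the Riemann--Roch theorem,
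\begin{equation}\label{eq:dim}
N(X):=\dim Q(X)=n(X)-\tfrac32\chi(\widehat X).
\end{equation}
A connected surface with $N(X)\geq1$ has area $2\pi(2g-2+n)\leq4\pi N(X)$. We denote by $L^1(X)$ the space of all integrable measurable quadratic differentials, and for an integer $M\geq N(X)$ we put
\[
Q_M(X)=Q(X)\oplus\ell^1_{M-N(X)} .
\]

\subsection{The disc and the discrete series}

The automorphisms $\gamma$ of $\D$ act isometrically on $L^1(\D)$ by $\gamma^*f=(f\circ\gamma)(\gamma')^2$. Let $\gamma_w(z)=(z-w)/(1-\bar wz)$ and
\[
k_w(z)=(\gamma_w^*1)(z)=\frac{(1-|w|^2)^2}{(1-\bar wz)^4},\qquad
Pf=\frac3\pi\int_\D f(w)\,k_w\,dA(w).
\]
Then $P$ is a projection of $L^1(\D)$ onto its holomorphic elements that commutes with every $\gamma^*$. Since $\|k_w\|=\pi$, we have $\|P\|\leq3$. This is the description of $A^1$ as a coorbit space of the discrete series of weight four, see \cite{FG,CGO}.

For $X=\D/\Gamma$ the Poincar\'e series $\Theta f=\sum_{\gamma\in\Gamma}\gamma^*f$ defines a contraction from $L^1(\D)$ onto $L^1(X)$. There is a projection $P_X$ of $L^1(X)$ onto $Q(X)$ with $\|P_X\|\leq3$ and $P_X\Theta=\Theta P$, see \cite{Bers} or \cite[Ch.~III]{Kra}. If $\mathcal F$ is a fundamental domain and we identify $\varphi\in Q(X)$ with its lift, then $\varphi=P_X\Theta(1_{\mathcal F}\varphi)$, that is,
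\begin{equation}\label{eq:rep}
\varphi=\frac3\pi\int_{\mathcal F}\varphi(w)\,\Theta k_w\,dA(w).
\end{equation}
On a disconnected surface $P_X$ acts on each component separately.

\begin{lemma}\label{le:dbar}
Let $u\in L^1(X)$ and assume that the distribution $\db u$ is locally integrable. Then
\[
\|u-P_Xu\|\leq16\int_X\rho^{-1}|\db u| .
\]
\end{lemma}

\begin{proof}
We may assume that $X=\D/\Gamma$ and that the right side is finite. Let $v$ be the restriction to $\mathcal F$ of the lift of $\db u$, and put
\[
h(z)=\frac1\pi\int_\D\Big(\frac{1-|w|^2}{1-\bar wz}\Big)^3\frac{v(w)}{z-w}\,dA(w).
\]
The substitution $\zeta=\gamma_w(z)$ gives
\[
\frac1\pi\int_\D\Big|\frac{1-|w|^2}{1-\bar wz}\Big|^3\frac{dA(z)}{|z-w|}
=\frac{1-|w|^2}{\pi}\int_\D\frac{dA(\zeta)}{|\zeta|}=\frac{4}{\rho(w)} .
\]
Hence $\|h\|\leq4\int_X\rho^{-1}|\db u|$. We have $\db h=v$, so $\db\Theta h=\db u$ and $u-\Theta h\in Q(X)$. Therefore $u-P_Xu=(I-P_X)\Theta h$, and $\|I-P_X\|\leq 4$.
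\end{proof}

Since dimensions are known from \eqref{eq:dim}, we never have to construct an inverse map. We use the following observation instead.

\begin{lemma}\label{le:compare}
Let $\dim E=N(X)$ and let $J:E\to L^1(X)$ be linear. Suppose that, for some $a,b>0$,
\[
a\|e\|\leq\|Je\|\leq b\|e\|\quad\text{and}\quad\|Je-P_XJe\|\leq\tfrac a2\|e\|\qquad(e\in E).
\]
Then $d(E,Q(X))\leq6b/a$.
\end{lemma}

\begin{proof}
We have $\frac a2\|e\|\leq\|P_XJe\|\leq3b\|e\|$, and $P_XJ$ is onto because the dimensions agree.
\end{proof}

\subsection{Collars and cusps}

We recall the collar theorem \cite[Ch.~4]{Bus} in the coordinate $\zeta=s+i\vartheta$, $\vartheta\in\R/2\pi\Z$. Disjoint simple closed geodesics of length at most $L$ have disjoint annular neighborhoods of modulus at least $\mu(L)>0$. A simple closed geodesic of length $\lambda\leq1$ is the circle $s=0$ in a \emph{collar}
\[
|s|<T=\frac{\pi^2}{\lambda}-\pi,\qquad \rho=\frac{\lambda}{2\pi\cos(\lambda s/2\pi)} .
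\]
Each puncture has a \emph{cusp neighborhood} $s>0$ with $\rho=1/(s+\pi)$. All these collars and cusp neighborhoods are disjoint. The \emph{depth} of a point is $t=T-|s|$ in a collar, $t=s$ in a cusp neighborhood, and $t=0$ elsewhere. On a collar
\begin{equation}\label{eq:rho}
\rho^{-1}\leq t+\pi .
\end{equation}
On the set $X(t_0)$ of points of depth at most $t_0$, the injectivity radius is bounded below by a number $r(t_0)\in(0,1]$ that does not depend on $X$.

\begin{lemma}\label{le:cyl}
Let $f$ be holomorphic and integrable on a cylinder $|s|<T$ or $s>0$, and put $t=T-|s|$ or $t=s$, respectively. The mean $a_0$ of $f$ over a circle $s=\mathrm{const}$ does not depend on the circle, and it vanishes in the second case. For $t_0\geq2$,
\[
\int_{t>t_0}|f-a_0|\leq9e^{-t_0}\int|f| .
\]
\end{lemma}

\begin{proof}
Write $f=\sum a_ke^{k\zeta}$. Then $2\pi|a_k|e^{ks}\leq\int|f(s+i\vartheta)|\,d\vartheta$. On $s>0$ this forces $a_k=0$ for $k\geq0$. On $|s|<T$ we may assume $T>t_0$. For the remaining $k\neq0$, integrate the inequality over the unit interval at the end where $e^{ks}$ is largest. This shows that $\int_{t>t_0}|a_ke^{k\zeta}|\leq e^{-|k|(t_0-1)}\int|f|$. Now sum over $k$.
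\end{proof}

\subsection{An atomic decomposition with few atoms}

The next result is a discretization in the manner of \cite{CR}. What matters here is that the number of atoms is proportional to the dimension, however degenerate the surface is.

\begin{proposition}\label{pr:atoms}
For every surface $X$ there are a Banach space $F$ and an integer $M\leq CN(X)$ such that $d(Q(X)\oplus F,\ell^1_M)\leq17$.
\end{proposition}

\begin{proof}
By \eqref{eq:sum} we may assume that $X$ is connected and $N(X)\geq1$. Fix $t_0$ with $9e^{-t_0}\leq1/12$, and let $r=r(t_0)$ and $0<\eta\leq r/4$. Take a maximal $\eta$-separated subset $\{x_i\}$ of $X(t_0)$, and partition $X(t_0)$ into measurable cells $V_i\subseteq B(x_i,\eta)$. There are at most $C\eta^{-2}N(X)$ cells. For $\varphi\in Q(X)$ write $\varphi=f_i\,dz^2$ in a coordinate given by a universal covering $(\D,0)\to(X,x_i)$. Define
\[
A\varphi=\begin{cases}
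f_i(0)\,dz^2&\text{on }V_i,\\
a_0\,d\zeta^2&\text{on the part }t>t_0\text{ of a collar},\\
0&\text{on the part }t>t_0\text{ of a cusp neighborhood},
\end{cases}
\]
where $a_0$ is the mean of $\varphi/d\zeta^2$ in that collar. Cauchy's estimate gives
\[
\int_{V_i}|\varphi-A\varphi|\leq C(\eta/r)^3\int_{B(x_i,r)}|\varphi| ,
\]
and each point lies in at most $C(r/\eta)^2$ of the balls $B(x_i,r)$. Together with Lemma~\ref{le:cyl} this yields $\|\varphi-A\varphi\|\leq\frac16\|\varphi\|$ if $\eta$ is a sufficiently small absolute constant.

The operator $A$ takes values in the span $Y$ of disjointly supported differentials, one for each cell and at most one for each collar. There are at most $N(X)$ collars, so $Y$ is isometric to $\ell^1_M$ with $M\leq CN(X)$. On $Q(X)$ we have $\|I-P_XA\|\leq1/2$. Put $F=Y\cap\ker P_X$. The map $(\varphi,f)\mapsto A\varphi+f$ from $Q(X)\oplus F$ to $Y$ has norm at most $7/6$. Its inverse is given by $\varphi=(P_XA)^{-1}P_Xy$ and $f=y-A\varphi$, and has norm at most $6+8$.
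\end{proof}

\section{Surgery, bases and polydiscs}

\noindent
We begin with the abstract part of the argument, and then supply the isomorphisms to which it is applied.

\subsection{Chains of isomorphisms}

The following lemma is a finite form of Pe{\l}czy\'nski's decomposition method \cite{Pel}. The length of the chain affects the dimension that is required, but not the distortion.

\begin{lemma}\label{le:chain}
There is an absolute constant $B\geq1$ with the following property. Let $X_0,\dots,X_k$ be surfaces with $N(X_k)=0$. Suppose that for $0\leq i<k$ there are integers $M_i\geq\max(N(X_i),N(X_{i+1}))$ with
\[
d\big(Q_{M_i}(X_i),Q_{M_i}(X_{i+1})\big)\leq \Lambda .
\]
Then $d(Q_M(X_0),\ell^1_M)\leq17^2\Lambda$ for all $M\geq B\sum_iM_i$.
\end{lemma}

\begin{proof}
Let $H=Q(X_1\sqcup\dots\sqcup X_{k-1})$. Taking the direct sum of the $k$ isomorphisms, we obtain from \eqref{eq:sum}
\[
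d\big(Q(X_0)\oplus H\oplus\ell^1_a,\;H\oplus\ell^1_b\big)\leq \Lambda
\]
for some $a,b\geq0$, where both spaces have dimension $\sum M_i$. Proposition~\ref{pr:atoms} provides a space $F$ with $\dim F\leq C\sum M_i$ such that $H\oplus F$ is within distance $17$ of an $\ell^1$-space. Add $F$ to both sides and replace $H\oplus F$ by this $\ell^1$-space. This proves the assertion for $M=\sum M_i+\dim F$. For larger $M$ add further coordinates to both sides.
\end{proof}

\subsection{Quasiconformal deformations}

The next lemma is familiar in Teichm\"uller theory. We give a proof in which it is checked on the constant function and then transported by the group.

\begin{lemma}\label{le:qc}
If there is a $K$-quasiconformal homeomorphism $f:Y\to X$, then $d(Q(X),Q(Y))\leq C(K)$, where $C(K)$ depends only on $K$.
\end{lemma}

\begin{proof}
For any $K_0>1$ the map $f$ is a composition of at most $1+\log K/\log K_0$ maps that are $K_0$-quasiconformal \cite{Ahl}. It is therefore enough to treat connected surfaces and $K\leq K_0$, for some absolute constant $K_0>1$. Put $f^*\varphi=(\varphi\circ f)(\partial f)^2$. This is a well defined quadratic differential. With $k=(K-1)/(K+1)$, the Jacobian of $f$ lies between $(1-k^2)|\partial f|^2$ and $|\partial f|^2$, so that
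\[
\|\varphi\|\leq\|f^*\varphi\|\leq(1-k^2)^{-1}\|\varphi\| .
\]

Let $\varepsilon(K)$ be the supremum of $\|(I-P)(\partial h)^2\|$ over all $K$-quasiconformal homeomorphisms $h$ of $\D$ with $h(0)=0$. We claim that $\varepsilon(K)\to0$ as $K\to1$. Indeed, if the dilatations of $h_j$ tend to $1$, then a subsequence converges uniformly to a rotation $z\mapsto\omega z$ \cite{Ahl}. Also $\limsup\int_\D|\partial h_j|^2\leq\pi$. Hence $\partial h_j\to\omega$ weakly, and then strongly, in $L^2(\D)$. Thus $(\partial h_j)^2\to\omega^2$ in $L^1(\D)$, and the claim follows from $P1=1$.

Lift $f$ to $\D$. Given $w$, write $\gamma_w\circ f=h\circ\beta$, where $\beta$ is an automorphism of $\D$ and $h(0)=0$. Then $f^*k_w=\beta^*(\partial h)^2$, and so $\|(I-P)f^*k_w\|\leq\varepsilon(K)$. The operator $f^*$ intertwines the Poincar\'e series of $X$ and $Y$. Therefore \eqref{eq:rep} gives
\[
\|(I-P_Y)f^*\varphi\|\leq\tfrac3\pi\,\varepsilon(K)\|\varphi\|\qquad(\varphi\in Q(X)).
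\]
If $K_0$ is close to $1$, Lemma~\ref{le:compare} applies with $a=1$ and $b=2$.
\end{proof}

\subsection{Cutting along short geodesics}

Near a nodal surface, a quadratic differential is approximately the sum of a differential on the nodal surface and a multiple of $d\zeta^2$ on each collar, compare \cite{Mas}. We need this with constants that do not depend on the topology.

\begin{proposition}\label{pr:cut}
Suppose that $X$ carries $m$ disjoint simple closed geodesics of length at most $L$. Then there is a surface $X'$, homeomorphic to their complement, with $N(X')=N(X)-m$ and
\[
d\big(Q(X),Q(X')\oplus\ell^1_m\big)\leq C(L).
\]
\end{proposition}

\begin{proof}
Stretch disjoint annuli of modulus $\mu(L)$ about the geodesics by a factor $K$. This is a $K$-quasiconformal deformation. By the Schwarz lemma the corresponding geodesics of the new surface have length at most $\pi/(K\mu(L))$. In view of Lemma~\ref{le:qc} we may thus assume that the geodesics have collars $|s|<T_j$ with $T_j\geq T_0$, where $T_0$ is a large absolute constant.

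Cut $X$ along the circles $s=0$, and prolong each half collar $0<t<T_j$ to a cylinder $0<t<\infty$. This defines $X'$, and $N(X')=N(X)-m$ by \eqref{eq:dim}. Let $\kappa$ be the function on $X'$ that equals $\min(1,(T_j-t)_+)$ on these $2m$ cylinders and $1$ elsewhere. For $\psi\in Q(X')$ we can regard $\kappa\psi$ as a locally Lipschitz differential on $X$. Let
\[
\omega_j=\frac{\min(t,1)}{2\pi(2T_j-1)}\,d\zeta^2
\]
on the $j$th collar of $X$, and $\omega_j=0$ elsewhere, so that $\|\omega_j\|=1$. For $e=(\psi,c)\in Q(X')\oplus\ell^1_m$ put
\[
Je=\kappa\psi+\sum_jc_j\omega_j .
\]

Clearly $\|Je\|\leq\|e\|$. By Lemma~\ref{le:cyl}, $\kappa\psi/d\zeta^2$ has mean zero on every circle of these collars. Averaging over the circles gives $\sum|c_j|\leq\|Je\|$, and hence $\|\kappa\psi\|\leq2\|Je\|$. The same lemma gives $\|\kappa\psi\|\geq(1-9e^{1-T_0})\|\psi\|\geq\frac12\|\psi\|$. Thus $\|e\|\leq5\|Je\|$.

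The form $\db\omega_j$ is supported in $t\leq1$, and $\db(\kappa\psi)$ is supported in the sets $T_j-1\leq t\leq T_j$. From \eqref{eq:rho} and Lemma~\ref{le:cyl} we get
\[
\int_X\rho^{-1}|\db Je|\leq CT_0e^{-T_0}\|\psi\|+\frac C{T_0}\sum_j|c_j| .
\]
For large $T_0$ the assertion follows from Lemmas~\ref{le:dbar} and~\ref{le:compare}.
\end{proof}

Many punctures force many short geodesics. The proof is the usual comparison of the area of $X$ with the area of growing horodiscs.

\begin{lemma}\label{le:short}
There are absolute constants $L,c>0$ such that every connected surface with $n\geq g$ carries at least $cN(X)$ disjoint simple closed geodesics of length at most $L$.
\end{lemma}

\begin{proof}
We may assume $N(X)\geq1$. Then $N(X)\leq4n$, and the area of $X$ is at most $6\pi n$. For a puncture $p$ let $H_p$ be the horodisc bounded by the horocycle $h_p$ of length $1$. It has area $1$. Lift all these horodiscs to $\D$, and let $\lambda_p$ be the distance from one lift of $H_p$ to the union of all the other lifted horodiscs. Put $R=\log(12\pi)$. The $R$-neighborhoods of those $H_p$ with $\lambda_p>2R$ are disjoint embedded horodiscs of area $12\pi$. Hence at least $n/2$ punctures satisfy $\lambda_p\leq2R$.

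Fix such a puncture $p$. The distance $\lambda_p$ is realized by a geodesic arc $\alpha$ from $h_p$ to some $h_q$, whose interior avoids all the horodiscs. This arc is simple. If $q\neq p$, a self-intersection would allow us to shorten it. If $q=p$, its two halves are distinct radial segments of the open $\lambda_p/2$-neighborhood of $H_p$, which is an embedded horodisc.

A thin regular neighborhood $\Pi_p$ of $H_p\cup\alpha\cup H_q$ is a twice punctured disc or a once punctured annulus. Its boundary curves have length at most $L=4R+3$. None of them is null-homotopic, because $X$ is hyperbolic and $\alpha$ cannot be deformed into $H_p$. They are not all homotopic to punctures, because $X$ is not a thrice punctured sphere.

If $\Pi_p$ meets $\Pi_{p'}$, then $\dist(h_p,h_{p'})\leq C$. For given $p$ this holds for at most $C$ punctures $p'$, since the annuli between the horocycles of lengths $1$ and $2$ are disjoint and have area $1$ and bounded diameter. We can therefore select at least $cn$ disjoint sets $\Pi_p$. Straightening their boundaries produces pairs of pants with disjoint interiors. Each of them has a boundary geodesic of length at most $L$, and each geodesic borders at most two of them.
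\end{proof}

\begin{proposition}\label{pr:reduce}
There are absolute constants $c_1\in(0,1)$ and $C_1$ such that, if $N(X)>8g(X)$, then there is a surface $X'$ with
\[
g(X')\leq g(X),\qquad N(X')\leq(1-c_1)N(X),\qquad d\big(Q(X),Q_{N(X)}(X')\big)\leq C_1 .
\]
\end{proposition}

\begin{proof}
The components whose genus exceeds their number of punctures contribute at most $4g(X)<N(X)/2$ to the dimension. Apply Lemma~\ref{le:short} to all other components, and then Proposition~\ref{pr:cut}.
\end{proof}

\subsection{Surfaces of genus zero}

\begin{theorem}\label{th:zero}
If $g(X)=0$, then $d(Q(X),\ell^1_{N(X)})\leq C$.
\end{theorem}

\begin{proof}
Write $N=N(X)$. Iterating Proposition~\ref{pr:reduce}, we obtain surfaces $X=X_0,X_1,\dots,X_k$ with $N(X_i)\leq(1-c_1)^iN$ and $N(X_k)=0$. Fix an absolute constant $j$ with $B(1-c_1)^j\leq c_1$. We may assume $k>j$, repeating the last surface if necessary. Composing the first $j$ isomorphisms gives
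\[
d\big(Q(X),Q_N(X_j)\big)\leq C_1^j .
\]
Since $B\sum_{i\geq j}N(X_i)\leq N$, Lemma~\ref{le:chain} applies to $X_j,\dots,X_k$ with $M_i=N(X_i)$. It gives $d(Q_N(X_j),\ell^1_N)\leq17^2C_1$.
\end{proof}

\subsection{Removing handles}

A surface with few punctures need not have any short geodesic, so we must cut along long curves. This can be done with bounded distortion after adding punctures along the curves.

\begin{lemma}\label{le:punct}
Let $0<\varepsilon\leq1$, and let $E\subset X$ be a finite $\varepsilon$-separated set at whose points the injectivity radius is at least $\varepsilon$. Then $d(Q(X\setminus E),Q(X)\oplus\ell^1_{|E|})\leq C(\varepsilon)$.
\end{lemma}

\begin{proof}
For $x\in E$ use a universal covering of its component that sends $0$ to $x$. A differential $\varphi\in Q(X\setminus E)$ has at most a simple pole at $x$, and its residue in this coordinate satisfies $|r_x(\varphi)|\leq C\varepsilon^{-1}\int_{B(x,\varepsilon/2)}|\varphi|$. These balls are disjoint, so $r=(r_x)$ maps $Q(X\setminus E)$ to $\ell^1_{|E|}$ with norm at most $C/\varepsilon$. Its kernel is $Q(X)$. The series $\Theta(1/z)$, formed with the same covering, has norm at most $2\pi$ and residue $1$ at $x$, and it has no other pole in $X$. These differentials define a right inverse of $r$ of norm at most $2\pi$.
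\end{proof}

The curves come from the packing argument of Erd\H{o}s and P\'osa \cite{EP}. For related results on homologically independent loops see \cite{BPS}.

\begin{lemma}\label{le:curves}
There are absolute constants $c_2\in(0,\frac12]$ and $\delta\in(0,1]$ such that every surface of genus $g\geq1$ carries simple closed curves $\gamma_1,\dots,\gamma_k$, with $k\geq c_2g/\log(g+2)$, that have the following properties.
\begin{enumerate}
\item Their classes in $H_1(\widehat X;\R)$ are linearly independent.
\item They are piecewise geodesic core curves of disjoint open annuli $U_j\subset X$.
\item $U_j$ contains the $\delta$-neighborhood of $\gamma_j$, and the injectivity radius on $U_j$ is at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $H_1(X(0);\R)$ in $H_1(\widehat X;\R)$ consists of the classes that have intersection number zero with the cores of all collars. These cores are disjoint, so they span an isotropic subspace. The image therefore has dimension at least $g$.

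Let $\eta=r(0)/200$, and take a maximal $\eta$-separated subset of the $20\eta$-neighborhood of $X(0)$. Its Delaunay polygons, subdivided by diagonals where necessary, triangulate a set containing the $10\eta$-neighborhood of $X(0)$. The triangles there have sides at least $\eta$ and circumradius at most $\eta$. Hence their angles are bounded below, and the vertex degrees are bounded by an absolute constant $\Delta$. Let $\mathcal G$ be the graph formed by the edges of the triangles that meet $X(0)$. Every loop in $X(0)$ is homotopic to a loop in $\mathcal G$. So we can add $g$ edges to a spanning forest of $\mathcal G$ and obtain a subgraph $\mathcal H$ of cycle rank $g$ for which $H_1(\mathcal H;\R)\to H_1(\widehat X;\R)$ is injective.

Consider any subgraph of $\mathcal H$ of cycle rank $r\geq1$. Repeatedly delete its vertices of degree at most one. If a component of the result is a cycle, then deleting this cycle lowers the rank by one. Otherwise suppress the vertices of degree two. We obtain a multigraph of minimal degree at least three with at most $2r$ vertices. It has a cycle through at most $C\log(r+2)$ vertices, and deleting that cycle lowers the rank by at most $C\Delta\log(r+2)$. By repeating this step we find at least $c_2g/\log(g+2)$ vertex disjoint cycles $\gamma_j$ in $\mathcal H$.

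Disjoint cycles are independent in $H_1(\mathcal H;\R)$, which proves (1). Let $U_j$ be the open regular neighborhood of $\gamma_j$ in the second barycentric subdivision. Then (2) holds, and (3) follows from the bounds on the sides and angles.
\end{proof}

In the next proof we cut two surfaces and reglue them crosswise. Comparing sections before and after such a surgery by a path of $2\times2$ matrices is a device from proofs of the relative index theorem, see \cite{Bun}.

\begin{proposition}\label{pr:handles}
There is an absolute constant $C_2$ such that, if $g=g(X)\geq1$ and $N(X)\leq16g$, then there is a surface $X'$ with
\[
g(X')\leq\Big(1-\frac{c_2}{\log(g+2)}\Big)g,\qquad N(X)\leq N(X')\leq C_2g,\qquad
d\big(Q(X'),Q_{N(X')}(X)\big)\leq C_2 .
\]
\end{proposition}

\begin{proof}
Take $\gamma_j$ and $U_j$ from Lemma~\ref{le:curves}. On $U_j$ let $\tau$ be the distance to $\gamma_j$, with opposite signs on the two sides. Let $\varepsilon\leq\delta/100$ be an absolute constant to be chosen below. Let $E$ be a maximal $\varepsilon$-separated subset of $\{|\tau|\leq3\delta/4\}$, and put $E_j=E\cap U_j$. The components of positive genus have total area at most $4\pi N(X)$, so $|E|\leq C\varepsilon^{-2}g$. Choose conformal embeddings $\Phi_j:U_j\to\C$, and put
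\[
S_j=\C\setminus\Phi_j(E_j),\qquad Z=(X\setminus E)\sqcup S_1\sqcup\dots\sqcup S_k .
\]
Then $N(X)\leq N(Z)\leq N(X)+2|E|$. Lemma~\ref{le:punct} and Theorem~\ref{th:zero} give
\begin{equation}\label{eq:Z}
d\big(Q(Z),Q_{N(Z)}(X)\big)\leq C(\varepsilon).
\end{equation}

The surface $Z$ contains two copies of each $U_j\setminus E_j$. We claim that on both copies
\begin{equation}\label{eq:dense}
\rho_Z\geq c\,\varepsilon^{-1}\rho_X\qquad\text{where }|\tau|\leq\delta/2 .
\end{equation}
Let $x$ be such a point. By maximality there are distinct $a,b\in E_j$ within distance $4\varepsilon$ of $x$. On the embedded disc $B(x,\delta/4)$ let $\Phi$ be a local inverse of the universal covering of $X$ for the first copy, and let $\Phi=\Phi_j$ for the second. In both cases $\rho_Z$ is the pull-back by $\Phi$ of the hyperbolic density of a subdomain of $\C\setminus\{\Phi(a),\Phi(b)\}$. This subdomain is $\D$ minus the preimage of $E$ in the first case, and $S_j$ in the second. By Koebe's distortion theorem, $|\Phi(a)-\Phi(b)|$ is comparable to $\varepsilon|\Phi'(x)|/\rho_X(x)$, and $|\Phi(x)-\Phi(a)|\leq C|\Phi(a)-\Phi(b)|$. The hyperbolic density of $\C\setminus\{0,1\}$ is bounded below on bounded sets, so \eqref{eq:dense} follows from the Schwarz lemma.

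Now cut $\widehat Z$ along the curves $\gamma_j$ and $\Phi_j(\gamma_j)$. Using $\Phi_j$, glue the negative side of each of these two curves to the positive side of the other. Remove the same punctures as before and call the result $X'$. Topologically, $\widehat{X'}$ is obtained by cutting $\widehat X$ along the $\gamma_j$ and attaching discs. The curves are homologically independent, so no component is disconnected and $g(X')=g-k$. Every component that has been changed has at least three punctures and is therefore hyperbolic. Regluing preserves the Euler characteristic and the number of punctures, so $N(X')=N(Z)$.

It remains to compare $Q(X')$ with $Q(Z)$. The surface $X'$ also contains two copies of $U_j\setminus E_j$. For $\varphi\in Q(X')$ let $\varphi_1$ be the restriction to the copy whose negative side comes from $X$, and let $\varphi_2$ be the restriction to the other copy. Put
\[
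\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
W(y)=\frac{I+\sigma}2+e^{i\pi y}\,\frac{I-\sigma}2\qquad(0\leq y\leq1).
\]
These matrices are unitary, with $W(0)=I$ and $W(1)=\sigma$. Let $y=\min(1,(\tau/\delta+\frac12)_+)$ and
\[
\begin{pmatrix}u_1\\u_2\end{pmatrix}=W(y)\begin{pmatrix}\varphi_1\\\varphi_2\end{pmatrix}.
\]
Define $J\varphi\in L^1(Z)$ to be $u_1$ on the copy of $U_j\setminus E_j$ in $X\setminus E$, to be $u_2$ on the copy in $S_j$, and to be $\varphi$ elsewhere. Where $|\tau|\geq\delta/2$ this agrees with $\varphi$ under the natural identification of $Z$ and $X'$ off the curves. Hence $J\varphi$ is locally Lipschitz on $Z$.

A unitary matrix has norm at most $\sqrt2$ on $\ell^1_2$, so
\[
2^{-1/2}\|\varphi\|\leq\|J\varphi\|\leq2^{1/2}\|\varphi\| .
\]
Moreover $\db W(y)$ is supported in $\{|\tau|\leq\delta/2\}$ and has norm at most $C\rho_X/\delta$. By \eqref{eq:dense},
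\[
\int_Z\rho_Z^{-1}|\db J\varphi|\leq C\frac\varepsilon\delta\,\|\varphi\| .
\]
For small $\varepsilon$, Lemmas~\ref{le:dbar} and~\ref{le:compare} give $d(Q(X'),Q(Z))\leq12$. Together with \eqref{eq:Z} this finishes the proof.
\end{proof}

\subsection{Surfaces of arbitrary genus}

We can now prove the full version of the main result.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that for every surface $X$ of genus $g$ and every integer $M\geq\max(N(X),1)$,
\[
d\big(Q(X)\oplus\ell^1_{M-N(X)},\,\ell^1_M\big)\leq C\,(g+2)^{Cg/M} .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:zero} we may assume $g\geq1$. Put $\theta=c_2/\log(g+2)\leq\frac12$. For a real number $0<G\leq g$, say that a surface $Y$ \emph{has size $G$} if $g(Y)\leq G$ and $N(Y)\leq8G$.

\emph{Step 1.} There is an absolute constant $C_3\geq C_1$ such that for every $Y$ of size $G$ there is $Y'$ of size $(1-\theta)G$ with
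\begin{equation}\label{eq:round}
d\big(Q_{M'}(Y),Q_{M'}(Y')\big)\leq C_3\qquad\text{for all }M'\geq C_3G .
\end{equation}
Indeed, if $g(Y)>G/2$ we apply Proposition~\ref{pr:handles}, and otherwise we leave $Y$ unchanged. In both cases we obtain a surface of genus at most $(1-\theta)G$ and dimension at most $\max(C_2,8)G$. As long as the dimension exceeds $8(1-\theta)G$, Proposition~\ref{pr:reduce} applies. Since $8(1-\theta)G\geq4G$, a bounded number of applications produces $Y'$. All dimensions that occur are $O(G)$, so \eqref{eq:round} follows by composition.

\emph{Step 2.} Let $\nu=c_1/(3B)$ and assume that $M\geq C_4g$, where $C_4\geq8/\nu$ will be fixed below. A bounded number of applications of Proposition~\ref{pr:reduce} gives a surface $X_0$ with
\begin{equation}\label{eq:start}
g(X_0)\leq g,\qquad N(X_0)\leq\nu M,\qquad d\big(Q_M(X),Q_M(X_0)\big)\leq C .
\end{equation}
We now build a chain for Lemma~\ref{le:chain} that starts at $X_0$. First apply Proposition~\ref{pr:reduce} until we reach a surface $Y_0$ of size $g$. Each application is one link of the chain. The dimensions of these links add up to at most $\nu M/c_1=M/(3B)$.

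Next fix an integer $j\geq1$, and let $Y_{i+1}$ be obtained from $Y_i$ by $j$ applications of Step 1. Then $Y_i$ has size $G_i=(1-\theta)^{ij}g$. We stop when $G_i<1/8$, for then $N(Y_i)=0$. The link from $Y_i$ to $Y_{i+1}$ has distortion at most $C_3^j$ in dimension $\lceil C_3G_i\rceil\leq(C_3+8)G_i$. These dimensions add up to at most
\[
\frac{(C_3+8)g}{1-(1-\theta)^j}\leq(C_3+8)\Big(g+\frac g{j\theta}\Big).
\]
Choose $C_4\geq3B(C_3+8)$ and $j=\lceil3B(C_3+8)g/(\theta M)\rceil$. Then the dimensions of all links add up to at most $M/B$. Lemma~\ref{le:chain} and \eqref{eq:start} give
\[
d\big(Q_M(X),\ell^1_M\big)\leq C\,C_3^j\leq C\,(g+2)^{Cg/M}.
\]

\emph{Step 3.} If $M<C_4g$, then an Auerbach basis gives $d(Q_M(X),\ell^1_M)\leq M\leq C_4(g+2)^{C_4g/M}$.
\end{proof}

Theorem~\ref{th:intro} is the case $M=N$, since $N\geq(g+n)/4$ for a connected surface with $N\geq1$. Its corollary is the case $X=\C\setminus\{z_1,\dots,z_k\}$.

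\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $\mathcal B$ be the space of holomorphic quadratic differentials on the mirror image of $X$, with the norm $\sup\rho^{-2}|\psi|$. We use two classical facts \cite{GL,Kra}. The Petersson pairing is a complex linear isomorphism of $\mathcal B$ onto $Q(X)^*$ with distortion at most $3$. The Bers embedding based at $X$ maps $T_{g,n}$ biholomorphically onto a domain in $\mathcal B$ and sends $X$ to $0$; this domain contains the open ball of radius $1/2$ and is contained in the open ball of radius $3/2$.

Let $\Lambda=d(Q(X),\ell^1_N)$. By duality there is an isomorphism $T:\mathcal B\to\ell^\infty_N$ with $2\|\psi\|\leq\|T\psi\|\leq6\Lambda\|\psi\|$. The composition of $T$ with the Bers embedding has its image between $\D^N$ and $9\Lambda\,\D^N$. By Theorem~\ref{th:intro}, $\Lambda$ is bounded by an absolute constant.
\end{proof}

\subsection{Further remarks}

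By Proposition~\ref{pr:cut}, the genus in Theorem~\ref{th:main} may be replaced by the genus that remains after cutting $X$ along any disjoint simple closed geodesics of length at most $L$, at the cost of a factor $C(L)$. In particular $d(Q(X),\ell^1_{3g-3})\leq C(L)$ for every closed surface that can be made planar by such cuts.

For general closed surfaces Theorem~\ref{th:intro} is no better than the trivial bound $N$, and only the stable statement with $M\geq g\log(g+2)$ is uniform. The logarithm enters at one place, Lemma~\ref{le:curves}, where one surgery removes only a fraction $c_2/\log(g+2)$ of the handles. Whether the additional summand can be omitted for closed surfaces of large injectivity radius remains open. By Proposition~\ref{pr:atoms}, a negative answer would give a negative solution of the finite dimensional $P_\lambda$-problem for complex scalars.

\end{document}
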